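\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GMC}{\mathrm{GMC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Disproving the Gaussian Moments Conjecture\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long showed that the Gaussian Moments Conjecture fails in all dimensions $n\geq3$ by exhibiting a five-term quartic $P$ and a linear form $Q$ in three Gaussian variables with
\[
  \E(P^m)=0,\qquad \E(QP^m)=m!\qquad(m\geq1).
\]
We prove his theorem, including the full coefficient identity behind it, from integration by parts and the product rule alone. The cancellation comes from one first-order operator. No power of $P$ is expanded and no series is summed. The same operator argument covers the four-variable example. We also trace the operator to a polynomial map that preserves the Gaussian quadratic form and has nonconstant Jacobian.
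\end{abstract}

\section{Introduction}

Write $\E$ for expectation with respect to the standard Gaussian measure on $\R^n$. The Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen, and Zhao \cite[Conjecture~1.1]{DVEZ} asserts that, for all $P,Q\in\C[x_1,\dots,x_n]$,
\[
  \E(P^m)=0\ \text{ for all }m\geq1
  \quad\Longrightarrow\quad
  \E(QP^m)=0\ \text{ for all large }m.
\]
Long \cite[Theorem~5.1]{Long} refuted it for $n\geq3$. In the coordinates $Z,W,T$ recalled in Section~\ref{sec:rotations}, his example is
\[
  P_3=(1+Z)B,\qquad Q_3=Z,\qquad\text{where}\quad B=W-\tfrac12(2+Z)T^2.
\]

\medskip
\noindent\textbf{Earlier proofs.}
The argument in \cite{Long} expands $P_3^m$ binomially, inserts the moments of a complex and of a real Gaussian, and sums the result using the formal series of $(1+u)^{-1/2}$. That paper also explains the example through Lagrange inversion. In later work, Long proves the corresponding identity on a sphere \cite[Theorem~3.1]{LongLie}. There he takes constant terms in Hopf coordinates, rescales an integration variable, and shows that an incomplete beta integral agrees with the complete one to sufficiently high order.

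\medskip
\noindent\textbf{The present proof.}
The usual reason that $\E(Z^kW^m)=0$ for $k\neq m$ is that $Z^kW^m$ is an eigenfunction of an infinitesimal rotation, with eigenvalue $k-m$. We combine two rotations into an operator for which the same reasoning applies to $Z^kB^m$, with an extra factor $1+Z$. This gives the orthogonality relation
\[
  \boxed{\E\bigl((1+Z)Z^kB^m\bigr)=\delta_{km}\,m!\qquad(k,m\geq0),}
\]
and Long's theorem follows by linearity. The only moment that has to be evaluated directly is $\E(1+Z)=1$.

Sections~\ref{sec:rotations} and~\ref{sec:three} contain the entire proof, and they use no result from the literature. The remaining sections treat the four-variable example and explain the choice of operator.

\section{Gaussian rotations}\label{sec:rotations}

Take independent standard real Gaussians $X_1,X_2,T$, and use
\[
  Z=\frac{X_1+iX_2}{\sqrt2},\qquad W=\frac{X_1-iX_2}{\sqrt2},\qquad T
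\]
as coordinates on the polynomial ring. Then $\partial_W=(\partial_{X_1}+i\partial_{X_2})/\sqrt2$ and $\partial_Z=(\partial_{X_1}-i\partial_{X_2})/\sqrt2$. Integration by parts against the Gaussian density (Stein's identity) therefore reads
\begin{equation}\label{eq:parts}
  \E(ZF)=\E(\partial_WF),\qquad
  \E(WF)=\E(\partial_ZF),\qquad
  \E(TF)=\E(\partial_TF)
\end{equation}
for every polynomial $F$. Since partial derivatives commute, the two complex infinitesimal rotations
\[
  L=Z\partial_Z-W\partial_W,\qquad M=T\partial_W-Z\partial_T
\]
satisfy
\begin{equation}\label{eq:rotations}
  \E(LF)=\E(MF)=0.
\end{equation}

\section{The quartic in three variables}\label{sec:three}

Put
\[
  U=1+Z,\qquad B=W-\tfrac12(2+Z)T^2,\qquad P_3=UB,\qquad Q_3=Z.
\]
Written out, $P_3$ is the five-term quartic $W+WZ-T^2-\frac32ZT^2-\frac12Z^2T^2$. As usual, $[z^m]$ extracts the coefficient of $z^m$.

\begin{theorem}[Long]\label{thm:three}
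If $A\in\C[z]$ and $m\geq1$, then
\begin{equation}\label{eq:master}
  \E\bigl(A(Z)P_3^m\bigr)=m!\,[z^m]A(z)(1+z)^{m-1}.
\end{equation}
In particular, $\E(P_3^m)=0$ and $\E(Q_3P_3^m)=m!$ for all $m\geq1$.
\end{theorem}

\begin{proof}
Consider the derivation $D=UL+TM$. Because $LU=Z$ and $MT=-Z$, we have $DF=L(UF)+M(TF)$. So $\E(DF)=0$ for every polynomial $F$, by \eqref{eq:rotations}. Next, $LB=-B-UT^2$ and $MB=U^2T$, while $LZ=Z$ and $MZ=0$. Hence
\begin{equation}\label{eq:eigen}
  DB=-UB,\qquad DZ=UZ.
\end{equation}
The product rule gives $D(Z^kB^m)=(k-m)UZ^kB^m$, and therefore
\[
  \E(UZ^kB^m)=0\qquad(k\neq m).
\]
For $k=m$, apply the first identity in \eqref{eq:parts} $m$ times. As $\partial_WB=1$,
\[
  \E(UZ^mB^m)=\E\bigl(\partial_W^m(UB^m)\bigr)=m!\,\E(U)=m!.
\]
Now write $A(z)(1+z)^{m-1}=\sum_kc_kz^k$. Then $A(Z)P_3^m=\sum_kc_kUZ^kB^m$ has expectation $m!\,c_m$, which is \eqref{eq:master}. Finally, $c_m=0$ when $A=1$, and $c_m=1$ when $A=z$.
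\end{proof}

\begin{corollary}[Long]
$\GMC(n)$ fails for all $n\geq3$.
\end{corollary}

\begin{proof}
Regarding $P_3$ and $Q_3$ as polynomials in $n\geq3$ variables does not change their moments.
\end{proof}

\section{The cubic in four variables}

Form two pairs $(Z_1,W_1)$ and $(Z_2,W_2)$ as above from four independent standard real Gaussians. For $a\in\C$, set
\[
  P_{4,a}=(1+Z_2)\bigl(W_2+W_1(a-Z_1)\bigr).
\]
The value $a=1$ gives the six-term cubic of \cite[Proposition~4.1]{Long}. The value $a=0$ gives a cubic with four terms.

\begin{proposition}
If $a\in\C$, $A\in\C[z]$, and $m\geq1$, then
\[
  \E\bigl(A(Z_2)P_{4,a}^m\bigr)=m!\,[z^m]A(z)(1+z)^{m-1}.
\]
\end{proposition}

\begin{proof}
In this proof let $U=1+Z_2$, $S=Z_1-a$, and $B=W_2-SW_1$, so that $P_{4,a}=UB$. The operators
\[
  L=Z_2\partial_{Z_2}-W_2\partial_{W_2},\qquad
  M=W_1\partial_{W_2}-Z_2\partial_{Z_1}
\]
satisfy \eqref{eq:rotations}, by \eqref{eq:parts} for each pair. Let $D=UL+SM$. From $LU=Z_2=-MS$ we get $DF=L(UF)+M(SF)$, so $\E(DF)=0$. From $LB=-W_2$ and $MB=UW_1$ we get $DB=-UB$. Also $DZ_2=UZ_2$ and $\partial_{W_2}B=1$. The proof of Theorem~\ref{thm:three} now applies from \eqref{eq:eigen} onward, with $Z_2,W_2$ in place of $Z,W$.
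\end{proof}

\section{Where the operator comes from}\label{sec:origin}

Return to the notation of Section~\ref{sec:three}, and consider the polynomial map
\[
  \Phi(Z,W,T)=(Z,\,B,\,UT).
\]
It preserves the quadratic form $X_1^2+X_2^2+T^2=2ZW+T^2$, because
\begin{equation}\label{eq:isometry}
  2ZB+(UT)^2=2ZW+T^2.
\end{equation}
With the variables ordered as $Z,T,W$, its Jacobian matrix is triangular, and the determinant is $U$. By \eqref{eq:eigen} and $D(UT)=0$,
\[
  D(F\circ\Phi)=U\cdot(LF)\circ\Phi.
\]
Thus $D$ is the rotation $L$, written in the coordinates $\Phi$ and multiplied by the Jacobian. Identity \eqref{eq:isometry} is the affine form of a relation that Long uses on the sphere, and $T\mapsto UT$ is the rescaling in his proof of \cite[Theorem~3.1]{LongLie}.

Although $\Phi$ does not map real points to real points, the expected change-of-variables formula holds. We include it as an explanation; nothing above depends on it.

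\begin{proposition}\label{prop:change}
Let $q=x_1^2+\dots+x_n^2$, and let $\Phi:\C^n\to\C^n$ be a polynomial map with $q\circ\Phi=q$ and Jacobian determinant $J$. Then, for every polynomial $F$,
\[
  \E\bigl(J\cdot(F\circ\Phi)\bigr)=\E(J)\,\E(F).
\]
\end{proposition}

\begin{proof}
Using $x_jG=\partial_jG-(\partial_j-x_j)G$ and induction on the degree, write $F=c+\sum_j(\partial_j-x_j)G_j$ with $c\in\C$ and polynomials $G_j$. Integration by parts shows that $c=\E(F)$. Hence
\[
  (F-c)\,e^{-q/2}\,dx_1\wedge\dots\wedge dx_n=d\bigl(e^{-q/2}\eta\bigr)
\]
for a polynomial $(n-1)$-form $\eta$ on $\C^n$. Pulling back by $\Phi$ gives
\[
  J\cdot(F\circ\Phi-c)\,e^{-q/2}\,dx_1\wedge\dots\wedge dx_n=d\bigl(e^{-q/2}\Phi^*\eta\bigr).
\]
The form $\Phi^*\eta$ has polynomial coefficients, so the right side has integral zero over $\R^n$.
\end{proof}

For our map, $\E(J)=\E(U)=1$, and the proposition gives
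\[
  \E\bigl(A(Z)P_3^m\bigr)=\E\bigl(A(Z)(1+Z)^{m-1}W^m\bigr).
\]
One of the $m$ factors $1+Z$ has been absorbed as the Jacobian. For $A=1$, the remaining factors have degree only $m-1$ in $Z$, so the moment vanishes. The multiplier $Q_3=Z$ restores the missing degree.

\section{A remark on two variables}

No comparable map exists in the plane. If $\Phi=(\Phi_1,\Phi_2)$ preserves $2ZW$, then $\Phi_1\Phi_2=ZW$. By unique factorization, either both components are linear or one is constant, so the Jacobian is constant. This is consistent with Wilson's proof of $\GMC(2)$ \cite{Wilson}. Together with the case $n=1$ \cite[Proposition~4.2]{DVEZ}, his result shows that the range $n\geq3$ cannot be enlarged.

\section*{Provenance and credit}

This note was written by an AI model. The polynomials $P_3$ and $P_{4,1}$ and their coefficient identities come from \cite{Long}, which credits their discovery to AI systems. The closest precursor of the map $\Phi$ is the computation in \cite{LongLie} described in Section~\ref{sec:origin}. Gaussian integration by parts \cite{Stein} and the vanishing of means by rotation weight are classical. Working modulo exact forms, as in Proposition~\ref{prop:change}, is the standard twisted de Rham viewpoint; see, for example, \cite{JF}. What is offered as new is the operator $D$, the resulting proof by orthogonality, and its interpretation as a change of variables.

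\end{document}
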